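\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\kk}{\mathbf k}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathscr N}
\newcommand{\tf}{\mathfrak t}
\def\q{\mathfrak q}
\def\h{\mathfrak h}
\def\g{\mathfrak g}
\def\a{\mathfrak a}
\def\s{\mathfrak s}

\title{ADAPTED PAIRS, POLARIZATIONS AND REGULAR NILPOTENT ELEMENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\g$ be a semisimple Lie algebra and $\a$ a subalgebra of $\g$. A pair
$(h,\eta)\in\a\times\a^*$ is called adapted if $\eta$ is regular and
$(\ad h)(\eta)=-\eta$. Joseph constructed adapted pairs for all truncated
biparabolic subalgebras in type $A$. Through a long analysis of meanders,
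Fauquant-Millet and Joseph showed that for these pairs $\eta$ extends to a
regular nilpotent element of $\g^*$. We give a short proof of their theorem
which uses no combinatorics and nothing about the pair except the definition
above. It therefore applies to every adapted pair of every subalgebra of every
semisimple Lie algebra. One chooses a solvable polarization at $\eta$ and imposes
the resulting linear equations on the nilpotent cone one at a time. Two lemmas on
coisotropic subvarieties of the Springer resolution show that regular nilpotent
elements remain dense at each step.
\end{abstract}

\section{Introduction.}\label{1}

All Lie algebras and varieties are defined over an algebraically closed field
$\kk$ of characteristic zero. Statements are referred to by the number of their
subsection.

\subsection{Basic Goals.}\label{1.1}

Let $\g$ be a semisimple Lie algebra with adjoint group $\G$. Kostant linearized
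the invariant polynomials on $\g^*$ by restricting them to an affine subspace
through a regular nilpotent element. Joseph \cite{J} did the same for the canonical
truncation $\q_\Lambda$ of any biparabolic subalgebra $\q$ in type $A$, with the
principal $\mathfrak{sl}_2$-triple replaced by an adapted pair $(h,\eta)$. It is
then natural to ask whether $\eta$ is the restriction of a regular nilpotent
element of $\g^*$.

Fauquant-Millet and Joseph showed that it is, first when $\q_\Lambda$ has index one
\cite{JF} and then for all the pairs of \cite{J}, in \cite[Thm.~10.1]{FJ}. Their
proof encodes $\eta$ by meanders, locates the turning points, straightens each
meander and finally joins the straightened pieces. We know of no other proof.

Our goal is to deduce this theorem directly from the definition of an adapted pair.
The argument occupies Sections \ref{4} and \ref{5}. It uses no result of \cite{FJ},
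\cite{JF} or \cite{J}, and no information on the invariants of $\q_\Lambda$. Since
it works for any subalgebra of $\g$, it also proves the general Suggestion made in
\cite[1.4]{JF}.

\subsection{Adapted Pairs.}\label{1.2}

Let $\a$ be a subalgebra of $\g$ and $\rho:\g^*\to\a^*$ the restriction map. We
write $\ad$ for both the adjoint and the co-adjoint action. For $\xi\in\a^*$, the
stabilizer $\a^\xi$ is the kernel of the alternating form $(x,x')\mapsto\xi([x,x'])$
on $\a$. The least value of $\dim\a^\xi$ is the index $\ell(\a)$, and $\xi$ is
\textit{regular} if it attains this value. An \textit{adapted pair} for $\a$
consists of an element $h\in\a$ and a regular $\eta\in\a^*$ satisfying
$(\ad h)(\eta)=-\eta$.

The Killing form allows us to view the cone $\N$ of nilpotent elements of $\g$ as a
closed subvariety of $\g^*$. Its regular elements form a dense open $\G$ orbit
$\N_{reg}$. What has to be shown is that $\eta\in\rho(\N_{reg})$.

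\subsection{Origins of the Method.}\label{1.3}

Besides standard facts on varieties and algebraic groups we use two textbook
results, stated in \ref{3.2} and \ref{3.3}: the existence of solvable polarizations
and the Springer resolution.

The closest antecedent of the method is \cite[Thm.~1.5.7]{CG}, which says that for
a Hamiltonian action of a solvable group the inverse image of a co-adjoint orbit
under the moment map is coisotropic if it is not empty. From there we borrow the
induction on ideals of codimension one and the passage from the general level sets
of a function to a special one. Lemma \ref{4.1} is a version of that step, proved
here in full. The open orbit used in \ref{5.3} is familiar from the orbit method.
What we add is to keep track of the dimension of images in $\N$, and to observe
(Lemma \ref{4.2}) that this forces regular nilpotent elements to appear.

Panyushev \cite[Sect.~3]{P} has recently proved that $\rho(\N_{reg})$ is dense in
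$\a^*$ when $\a$ is a proper algebraic subalgebra of a simple Lie algebra. This does
not decide the present question, because $\eta$ is not in general position: all
homogeneous invariants of positive degree vanish on it.

\section{Outline of Proof.}\label{2}

\subsection{Reduction to a Solvable Subalgebra.}\label{2.1}

The relation $(\ad h)(\eta)=-\eta$ gives at once some nilpotent $y$ with
$\rho(y)=\eta$. The regularity of $\eta$ gives a solvable polarization $\s$ at
$\eta$. Any linear form on $\a$ which is near $\eta$ and agrees with it on $\s$ is
conjugate to $\eta$. So it is enough to approximate $y$ by regular nilpotent
elements which agree with $y$ on $\s$.

\subsection{One Equation at a Time.}\label{2.2}

Agreement with $y$ on $\s$ amounts to $\dim\s$ linear equations. We impose them on
$\N$ successively, following a chain of subalgebras of $\s$, each an ideal in the
next. At each stage every irreducible component is the image of a coisotropic
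subvariety of the Springer resolution \textit{of the same dimension}. By linear
algebra such a subvariety is transversal to the $\G$ orbits at its general point.
Hence its image meets $\N_{reg}$.

\section{The Basic Geometric Objects.}\label{3}

\subsection{Conventions.}\label{3.1}

A property holds at a \textit{general} point of an irreducible variety if it holds
on a non-empty open set of smooth points. In characteristic zero the differential of
a morphism at a general point has rank equal to the dimension of the image.

For a subspace $\s$ of $\g$, let $\s^\perp$ be its annihilator in $\g^*$. Thus
$y+\s^\perp$ is the set of linear forms agreeing with $y$ on $\s$.

Given finitely many affine subspaces $y_i+V_i$ of $\g^*$, the elements of $\G$
preserving each of them form a closed subgroup. As the characteristic is zero, its
Lie algebra consists of the $x\in\g$ such that $(\ad x)(y_i+V_i)\subset V_i$ for
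all $i$. (Apply \cite[12.5, 13.2]{H} to the subspaces $\kk(y_i,1)+V_i$ of
$\g^*\oplus\kk$.)

\subsection{Polarizations.}\label{3.2}

A \textit{polarization} of $\a$ at $\xi\in\a^*$ is a subalgebra $\s$ of $\a$ which
is a maximal isotropic subspace for the form $\xi([\cdot,\cdot])$. It satisfies
\begin{equation}\label{pol}
\xi([\s,\s])=0,\qquad \a^\xi\subset\s,\qquad \dim\s-\dim\a^\xi=\dim\a-\dim\s .
\end{equation}
We use the following classical fact \cite[1.12.16, 1.12.17]{D}.

\medskip
\noindent\textit{A finite dimensional Lie algebra over $\kk$ admits a solvable
polarization at each regular linear form.}

\subsection{The Springer Resolution.}\label{3.3}

Let $M$ be the cotangent bundle of the flag variety of $\g$. It is a smooth
irreducible $\G$ variety with a symplectic form $\omega$. Set $\dim M=2n$. For
$x\in\g$ and $p\in M$, let $x.p\in T_pM$ be the value at $p$ of the vector field
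defined by $x$. The moment map $\mu:M\to\g^*$ is $\G$ equivariant and, for a
suitable choice of the sign of $\omega$,
\begin{equation}\label{mom}
\langle d_p\mu(v),x\rangle=\omega(x.p,\,v)\qquad\text{for all }x\in\g,\ v\in T_pM .
\end{equation}
We use the following properties of $\mu$, see \cite[1.4, 3.2]{CG} and
\cite[Sect.~6]{Ja}.

\medskip
\noindent\textit{The map $\mu$ is proper with image $\N$, and it maps the dense open
set $M_{reg}:=\mu^{-1}(\N_{reg})$ bijectively onto $\N_{reg}$.}

\subsection{Coisotropy.}\label{3.4}

For a subspace $L$ of $T_pM$, let $L^\omega$ be its orthogonal with respect to
$\omega$. One calls $L$ \textit{coisotropic} if $L^\omega\subset L$. This implies
$\dim L\geq n$. An irreducible subvariety of $M$ is called coisotropic if its
tangent space at a general point is coisotropic.

\begin{lemma}
Suppose that $\dim L=n+r-1$ with $r\geq1$. Then $L$ is coisotropic if and only if
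the exterior power $\omega^r$ vanishes on $L$.
\end{lemma}

\begin{proof}
The rank of $\omega$ on $L$ is the even integer
$$\dim L-\dim(L\cap L^\omega)\ \geq\ \dim L-\dim L^\omega=2r-2 .$$
Equality holds exactly when $L^\omega\subset L$. On the other hand $\omega^r$
vanishes on $L$ exactly when this rank is less than $2r$.
\end{proof}

\section{Coisotropic Subvarieties.}\label{4}

\subsection{Imposing One Equation.}\label{4.1}

Fix $x\in\g$ and $c\in\kk$, and define a function on $M$ by
$f(p)=\langle\mu(p),x\rangle-c$.

\begin{lemma}
Let $X$ be a closed irreducible coisotropic subvariety of $M$ on which $f$ is not
identically zero. Suppose that $x.p\in T_pX$ for general $p\in X$. Then every
irreducible component $D$ of $X\cap f^{-1}(0)$ is coisotropic.
\end{lemma}

\begin{proof}
Write $\dim X=n+r$, so that $\dim D=n+r-1$ by Krull's theorem.

We first treat the general level sets. The function $f$ is not constant on $X$, so
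for general $p\in X$ the space $L=T_pX\cap\ker d_pf$ is a hyperplane of $T_pX$. By
\eqref{mom}, $\ker d_pf$ is the orthogonal of $x.p$. Hence
$$L^\omega=(T_pX)^\omega+\kk\,x.p .$$
By hypothesis both summands lie in $T_pX$. Both are orthogonal to $x.p$, since
$x.p\in T_pX$. Thus $L^\omega\subset L$. In particular $r\geq1$, and $\omega^r$
vanishes on $L$ by Lemma \ref{3.4}. Equivalently,
\begin{equation}\label{wedge}
df\wedge\omega^r\ \text{ vanishes on }T_pX\text{ for general }p\in X .
\end{equation}

Now let $\nu:\widetilde X\to X\subset M$ be the normalization of $X$, and
$\widetilde D$ a prime divisor of $\widetilde X$ mapping onto $D$. A normal variety
is smooth in codimension one. So there is a smooth open subset $U$ of
$\widetilde X$, meeting $\widetilde D$, such that $\widetilde D\cap U$ is smooth
with ideal generated by one function $t$, and such that $\nu^*f=ut^m$ on $U$ with
$u$ invertible and $m\geq1$. By \eqref{wedge},
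$$t^{m-1}(mu\,dt+t\,du)\wedge\nu^*\omega^r=0\quad\text{on }U .$$
Cancel $t^{m-1}$ and then evaluate at a point $q\in\widetilde D\cap U$. Since
$mu(q)\neq0$, we find that $dt\wedge\nu^*\omega^r$ is zero at $q$. This means that
$\nu^*\omega^r$ vanishes on $\ker d_qt=T_q\widetilde D$. For general $q$ the
differential of $\nu$ maps $T_q\widetilde D$ onto $T_{\nu(q)}D$. Hence $\omega^r$
vanishes on the general tangent space of $D$, and $D$ is coisotropic by
Lemma \ref{3.4}.
\end{proof}

\subsection{Reaching the Regular Orbit.}\label{4.2}

\begin{lemma}
Let $X$ be a closed irreducible coisotropic subvariety of $M$ and set $Z=\mu(X)$.
Suppose that $\dim Z=\dim X$. Then
\begin{enumerate}
\item[(i)] $Z$ meets $\N_{reg}$;
\item[(ii)] every element of $\G$ which preserves $Z$ preserves $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p\in X$ general. As $\dim Z=\dim X$, the map $d_p\mu$ is injective on $T_pX$.
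By \eqref{mom} its kernel in $T_pM$ is $(\g.p)^\omega$, so
$T_pX\cap(\g.p)^\omega=0$. Passing to orthogonals and using coisotropy we get
$$T_pM=(T_pX)^\omega+\g.p\ \subset\ T_pX+\g.p .$$
Thus the action map $\G\times X\to M$ has surjective differential at the smooth
point $(1,p)$, and so is dominant. Since $M_{reg}$ is non-empty, open and $\G$
stable, it must meet $X$. Hence $(i)$.

It follows that $X$ is the closure of $X\cap M_{reg}$. This set equals
$\mu^{-1}(Z\cap\N_{reg})$, because $\mu$ is injective on $M_{reg}$. Hence $(ii)$.
\end{proof}

\subsection{Solvable Subalgebras.}\label{4.3}

\begin{prop}
Let $\s$ be a solvable subalgebra of $\g$ and let $y\in\g^*$ vanish on $[\s,\s]$.
Then every irreducible component $Z$ of $\N\cap(y+\s^\perp)$ meets $\N_{reg}$.
\end{prop}

\begin{proof}
By Lemma \ref{4.2}$(i)$ it suffices to prove the following.
\begin{itemize}
\item[$(*)$] There is a closed irreducible coisotropic subvariety $X$ of $M$ with
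$\mu(X)=Z$ and $\dim X=\dim Z$.
\end{itemize}
We use induction on $\dim\s$. If $\s=0$, then $Z=\N$ and we take $X=M$.

Otherwise, $\s$ being solvable, we can write $\s=\s'\oplus\kk x$ with
$[\s,\s]\subset\s'$. Set $\varphi(z)=z(x)-y(x)$ for $z\in\g^*$, and
$f=\varphi\circ\mu$. Choose an irreducible component $Z'$ of
$\N\cap(y+\s'^{\perp})$ containing $Z$, and let $X'$ satisfy $(*)$ for $Z'$. Since
$$Z\ \subset\ Z'\cap\varphi^{-1}(0)\ \subset\ \N\cap(y+\s^\perp),$$
$Z$ is an irreducible component of $Z'\cap\varphi^{-1}(0)$. If $\varphi$ vanishes
on $Z'$, then $Z=Z'$ and we take $X=X'$.

Suppose that it does not. The closed map $\mu$ sends $X'\cap f^{-1}(0)$ onto
$Z'\cap\varphi^{-1}(0)$, so it sends some irreducible component $X$ of the former
onto $Z$. By Krull's theorem
$$\dim X=\dim X'-1=\dim Z'-1=\dim Z .$$

It remains to show that $X$ is coisotropic. Let $\mathbf H$ be the identity
component of the stabilizer of $y+\s'^{\perp}$ in $\G$. For $z\in y+\s'^{\perp}$ and
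$x'\in\s'$ one has $z([x,x'])=y([x,x'])=0$, because $[x,x']\in[\s,\s]\subset\s'$. So
$x$ lies in the Lie algebra of $\mathbf H$, by \ref{3.1}. Being connected,
$\mathbf H$ preserves the component $Z'$, hence also $X'$ by Lemma \ref{4.2}$(ii)$.
Therefore $x.p\in T_pX'$ for all $p\in X'$, and Lemma \ref{4.1} applied to $X'$
shows that $X$ is coisotropic.
\end{proof}

\section{Main Theorem.}\label{5}

\subsection{The Statement.}\label{5.1}

\begin{thm}
Let $\a$ be a subalgebra of a semisimple Lie algebra $\g$ and $(h,\eta)$ an adapted
pair for $\a$. Then some regular nilpotent element of $\g^*$ restricts to $\eta$.
\end{thm}

For $\g$ of type $A$, $\a=\q_\Lambda$ and $(h,\eta)$ one of the pairs of \cite{J},
this is \cite[Thm.~10.1]{FJ}. The proof is given in \ref{5.2}--\ref{5.4}.

\subsection{A Nilpotent Extension.}\label{5.2}

\begin{lemma}
If $h\in\a$ and $\eta\in\a^*$ satisfy $(\ad h)(\eta)=-\eta$, then $\eta\in\rho(\N)$.
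\end{lemma}

\begin{proof}
Decompose $\g^*=\g$ into the generalized eigenspaces $\g_c$ of $\ad h$. Let $y$ be
the component in $\g_{-1}$ of any preimage of $\eta$. As $\rho$ commutes with
$\ad h$, we have $\rho(y)=\eta$. Moreover $[y,\g_c]\subset\g_{c-1}$ for all
$c\in\kk$, so $y$ is nilpotent.
\end{proof}

\subsection{From Nilpotent to Regular Nilpotent.}\label{5.3}

\begin{prop}
Let $\a$ be a subalgebra of $\g$ and take $\xi\in\rho(\N)$. If $\a$ admits a
solvable polarization $\s$ at $\xi$, then $\xi\in\rho(\N_{reg})$.
\end{prop}

\begin{proof}
Write $\xi=\rho(y)$ with $y\in\N$. Let $\mathbf H$ be the group of elements of $\G$
preserving both $\a^\perp$ and $y+\s^\perp$. Its Lie algebra contains $\s$ by
\ref{3.1}, since $[\s,\a]\subset\a$ and $y([\s,\s])=0$.

The group $\mathbf H$ acts on $\a^*=\g^*/\a^\perp$ and $\rho$ is equivariant for
this action. The orbit $\mathbf H.\xi$ lies in $\rho(y+\s^\perp)$, an affine space
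of dimension $\dim\a-\dim\s$. Its tangent space at $\xi$ contains $(\ad\s)(\xi)$,
which has the same dimension by \eqref{pol}. So the orbit is open in this affine
space, and
$$\Omega=\{z\in y+\s^\perp\mid\rho(z)\in\mathbf H.\xi\}$$
is an open neighbourhood of $y$ in $y+\s^\perp$.

Let $Z$ be an irreducible component of $\N\cap(y+\s^\perp)$ through $y$. Its open
subsets $Z\cap\Omega$ and $Z\cap\N_{reg}$ are both non-empty, the second by
Proposition \ref{4.3}. So they have a point $z$ in common. Choose $g\in\mathbf H$
with $\rho(z)=g.\xi$. Then $g^{-1}.z$ is regular nilpotent and restricts to $\xi$.
\end{proof}

\subsection{End of the Proof.}\label{5.4}

Let $(h,\eta)$ be an adapted pair for $\a$. By Lemma \ref{5.2}, $\eta\in\rho(\N)$.
As $\eta$ is regular, $\a$ admits a solvable polarization at $\eta$ by \ref{3.2}.
Proposition \ref{5.3} now gives $\eta\in\rho(\N_{reg})$, which proves
Theorem \ref{5.1}. \qed

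\section{The Biparabolic Case.}\label{6}

\subsection{Restriction to $\q$.}\label{6.1}

The element constructed in \cite{FJ} has a prescribed restriction to $\q$, and not
only to $\q_\Lambda$. This refinement also follows from Proposition \ref{5.3}.

Let $\h$ be a Cartan subalgebra of $\g$ contained in the biparabolic subalgebra
$\q$. The truncation $\q_\Lambda$ is an ideal of $\q$, equal to the sum of the root
subspaces of $\q$ and a subspace $\h_\Lambda$ of $\h$. For the pairs of \cite{J},
the form $\eta$ is the restriction of a sum of root vectors
$$y_0=\sum_{\alpha\in S}x_\alpha\ \in\ \g=\g^*,$$
where the set of roots $S$ restricts to a basis of $\h_\Lambda^*$
\cite[Prop.~5.7]{J}.

\begin{cor}
Let $S$ be a set of roots restricting to a basis of $\h_\Lambda^*$. Suppose that
the restriction $\eta$ of $y_0$ to $\q_\Lambda$ is regular. Then some regular
nilpotent element of $\g^*$ agrees with $y_0$ on $\q$.
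\end{cor}

\begin{proof}
Choose $h\in\h_\Lambda$ with $\alpha(h)=-1$ for all $\alpha\in S$. Then
$[h,y_0]=-y_0$, so $y_0$ is nilpotent as in \ref{5.2}.

Let $\tf$ be the common kernel in $\h$ of the roots in $S$. Then
$\q=\q_\Lambda\oplus\tf$, and $\tf$ is the Lie algebra of a torus $\mathbf T$ of
$\G$ which fixes $y_0$ and normalizes $\q_\Lambda$. The solvable polarizations of
$\q_\Lambda$ at $\eta$ form a closed $\mathbf T$ stable subset of a Grassmannian,
non-empty by \ref{3.2}. By Borel's fixed point theorem one of them, say $\s$, is
$\mathbf T$ stable. Then $\s\oplus\tf$ is a solvable subalgebra of $\q$. Since
$\tf$ lies in the kernel of the form $y_0([\cdot,\cdot])$, this subalgebra is a
polarization of $\q$ at the restriction of $y_0$. Apply Proposition \ref{5.3} with
$\a=\q$.
\end{proof}

\subsection{The Weyl Group.}\label{6.2}

A regular nilpotent element $y$ lies in a unique Borel subalgebra, whose position
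relative to the standard one attaches to $y$ an element of the Weyl group. However
the proof above is an existence proof and does not compute this element. The
algorithm of \cite{FJ} writes down $y$ together with a system of simple roots, and
also applies to certain sets $S$ for which $\eta$ is not regular. These by-products
lie outside the statement of \cite[Thm.~10.1]{FJ} and we do not claim to recover
them.

\bigskip
\begin{flushleft}
\appendix{\bf APPENDICES.}
\end{flushleft}

\section{Illustration of the method.}\label{A}

Below $x_{i,j}$ is a matrix unit, and the Killing form is rescaled to be the trace
form.

\subsection{Why Dimensions Matter.}

Take $\g=\mathfrak{sl}_2(\kk)$, $\s$ the diagonal subalgebra and $y=0$ in \ref{4.3}.
Then $\N\cap\s^\perp=\kk x_{1,2}\cup\kk x_{2,1}$. Its inverse image in
$M=T^*\mathbb P^1$ consists of two cotangent fibres and the zero section. All three
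are coisotropic, but the zero section is contracted to $0$ and misses $M_{reg}$.
Thus coisotropy alone is not enough. Condition $(*)$ of \ref{4.3} selects the two
fibres.

\subsection{The Borel Subalgebra of $\mathfrak{sl}_3(\kk)$.}

Let $\q$ consist of the upper triangular matrices of trace zero. Then
$\h_\Lambda=\kk h$ with $h=\frac13\diag(1,-2,1)$, and $\q_\Lambda$ has dimension $4$
and index $2$. The restriction $\eta$ of $y_0=x_{2,1}$ forms an adapted pair with
$h$. In \ref{6.1} one may take $\s=\kk h+\kk x_{1,3}+\kk x_{2,3}$.

The affine space $y_0+(\s\oplus\tf)^\perp$ consists of the matrices $z$ whose
diagonal and last row are zero. Such a matrix is nilpotent exactly when
$z_{1,2}z_{2,1}=0$. The component through $y_0$ is $z_{1,2}=0$, and on it $z$ is
regular exactly when $z_{2,1}z_{1,3}\neq0$. Thus $x_{2,1}+x_{1,3}$ is a regular
nilpotent element agreeing with $y_0$ on $\q$.

\section{Index of notations.}

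\begin{tabular}{ll}
\ref{1.1} & $\g,\ \G,\ \q,\ \q_\Lambda$\\
\ref{1.2} & $\a,\ \rho,\ \a^\xi,\ \ell(\a),\ (h,\eta),\ \N,\ \N_{reg}$\\
\ref{3.1} & $\s^\perp$\\
\ref{3.3} & $M,\ \omega,\ n,\ x.p,\ \mu,\ M_{reg}$\\
\ref{3.4} & $L^\omega$\\
\ref{6.1} & $\h,\ \h_\Lambda,\ S,\ y_0,\ \tf$
\end{tabular}

\end{document}
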